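\documentclass[a4paper]{article}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{prop}{section}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mbG}{\mathbf G}
\newcommand{\Gad}{\mathbf G_{\mathrm{ad}}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
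\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\title{Completing the Classification of the Maximal Subgroups of $E_7(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Many applications of the classification of the finite simple groups require the maximal subgroups of the almost simple groups. For each family of exceptional groups of Lie type the answer should be a finite table, and such tables exist for all families except $E_7(q)$ and $E_8(q)$ (see \cite{cravenf4} and the references there).

For $E_7(q)$, with $q$ a power of a prime $p$, Craven \cite{cravene7} came very close. He could not exclude maximal subgroups with socle $\PSL_2(7)$ or $\PSL_2(9)\cong\Alt(6)$ for $p\geq5$, or with socle $\PSL_2(8)$ for $p=2$. He also left open the normalizers of the subgroups $\PGL_3(q)$ and $\PGU_3(q)$ for $q$ an odd power of $p\geq 7$. This paper settles all of these questions.

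\begin{thm}\label{thm:main} Let $\bar G$ be almost simple with socle $G=E_7(q)$, where $q$ is any prime power, and let $M$ be a maximal subgroup of $\bar G$ with $G\not\leq M$. Then one of the following holds:
\begin{enumerate}
\item $M$ is the normalizer of a subgroup in \cite[Table 4.1]{cravene7}, where the two undetermined rows of that table are replaced by Table \ref{t:a2};
\item $M$ is almost simple and is listed in \cite[Table 1.1]{cravene7}.
\end{enumerate}
Thus the maximal subgroups of $\bar G$ are known up to conjugacy.
\end{thm}

\begin{table}[ht]
\begin{center}
\begin{tabular}{ccccc}
\hline Group & $p$ & $q$ & No.\ classes & Stabilizer
\\\hline $\PGL_3(q).2$ & $p\equiv\pm1,\pm5\bmod 24$ & $p^{2n+1}$ & $2$ & $\gen\phi$
\\ $\PGU_3(q).2$ & $p\equiv\pm1,\pm5\bmod 24$ & $p^{2n+1}$ & $2$ & $\gen\phi$
\\ $\PGL_3(q)$ & $p\equiv\pm7,\pm11\bmod 24$ & $p^{2n+1}$ & $1$ & $\gen{\delta,\phi}$
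\\ $\PGU_3(q)$ & $p\equiv\pm7,\pm11\bmod 24$ & $p^{2n+1}$ & $1$ & $\gen{\delta,\phi}$
\\\hline
\end{tabular}
\end{center}
\caption{Maximal subgroups of $E_7(q)$ of type $A_2$, for $q$ an odd power of $p\geq7$. The automorphisms $\delta$ and $\phi$ generate the outer diagonal and field automorphisms.}
\label{t:a2}
\end{table}

Table \ref{t:a2} agrees with the computer calculations for $q=7,11,13,17$ in \cite[Section 4]{cravene7}. It disproves the expectation stated there that the number of classes is always $1$; the first counterexample is $q=19$.

The main step for $p\geq5$ is a statement about the complex group. It shows in particular that $E_7(\C)$ has no Lie primitive subgroup $\PSL_2(7)$ or $\Alt(6)$, nor a Lie primitive double cover of either.

\begin{thm}\label{thm:complex} Every subgroup $\PSL_2(7)$ or $\Alt(6)$ of the adjoint group $E_7(\C)$ is centralized by an element of order $2$ or $3$.
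\end{thm}

\bigskip

We briefly recall the earlier work. Borovik \cite{borovik} and Liebeck and Seitz \cite{ls1990} reduced the problem to almost simple subgroups, and the maximal subgroups of positive dimension are in \cite{ls2004}. The candidate socles were cut down by Liebeck and Seitz \cite{ls1999}, Litterick \cite{litterick} and Craven \cite{cravenalt,cravenpsl2}; for alternating groups over $\C$ see also Frey \cite{frey}. A complete answer was previously available for $q=2$, by Ballantyne, Bates and Rowley \cite{bbr}, and for $q=4$ and $q$ a power of $3$, by \cite{cravene7}. Korhonen \cite{korhonen} answered the analogue of the question in Table \ref{t:a2} for the exotic $2$-local subgroup. Theorem \ref{thm:main} rests on \cite{cravene7}, and so on the computations there, but the new arguments use no computer.

For Theorem \ref{thm:complex} we use the fact that both groups are generated by two copies of $\Sym(4)$ meeting in a dihedral group of order $8$, one of the amalgams of Goldschmidt \cite{goldschmidt}. The centralizers of these two subgroups give two principal copies of $\so_3$ in $\so_5$, and we show that they have a common symmetry. We pass to characteristic $p$ by lifting and reduction, in the spirit of Serre \cite{serre} and Larsen \cite[Appendix]{griessryba}. For $\PSL_2(8)$ we study a Borel subgroup, as Craven did for $q=4$, but by a different method.

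Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:a2} establishes Table \ref{t:a2}. Theorem \ref{thm:complex} is proved in Section \ref{sec:complex}. Section \ref{sec:det} eliminates the three socles, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Basic notation and definitions}

Let $k$ be $\C$ or the algebraic closure of $\F_p$. Let $\mbG$ be the simply connected group of type $E_7$ over $k$, and $\Gad$ the adjoint group. Write $V$ for the $56$-dimensional module, $\omega$ for its alternating form, $L$ for the Lie algebra of $\mbG$, and $L^\circ$ for the non-trivial composition factor of $L$. Roots have squared length $2$. Throughout, $H$ is a finite non-abelian simple subgroup of $\Gad$, and a tilde denotes preimage in $\mbG$. Character tables are taken from \cite{atlas}.

As in \cite{cravene7}, $\Aut^+(\mbG)$ is generated by the inner and field automorphisms. We call $H$ \emph{strongly imprimitive} if it lies in a proper closed subgroup of positive dimension that is stable under $N_{\Aut^+(\mbG)}(H)$. If $H$ is strongly imprimitive and $N_{\bar G}(H)$ is maximal in $\bar G$, then $N_{\bar G}(H)$ comes from a positive-dimensional subgroup, and so appears in \cite[Table 4.1]{cravene7} (see \cite[Section 2.1]{cravene7}).

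\subsection{Results about algebraic groups}

\begin{lem}\label{lem:si} Let $p>0$. Each of the following implies that $H$ is strongly imprimitive:
\begin{enumerate}
\item $H$ fixes a non-zero vector of $L^\circ$;
\item $C_{\Gad}(H)\neq1$;
\item $H$ lies in a proper parabolic subgroup.
\end{enumerate}
\end{lem}
\begin{proof} For (i) see \cite[Propositions 4.5 and 4.6]{cravenpsl2}. For (ii), let $C$ be the centralizer. If $C$ is infinite then $HC$ is a suitable overgroup. If $C$ is finite then $C_{\Gad}(C)$ is, since it has positive dimension by a lemma of Liebeck and Seitz \cite{ls1990} (see \cite[Section 2]{cravenf4}). In (iii), if $H$ lies in a proper Levi subgroup then (ii) applies. Otherwise $H$ is not completely reducible, and then it lies in a proper parabolic subgroup stable under all automorphisms normalizing $H$ \cite[Section 4.1]{litterick}.
\end{proof}

Let $p\geq5$ and let $\cG$ be the adjoint Chevalley group scheme of type $E_7$. Let $\cO$ be the valuation ring of a finite extension $K$ of the fraction field of the Witt ring $W(k)$, with uniformizer $\pi$. A finite subgroup of $\Gad=\cG(k)$ \emph{lifts} if its inclusion is the reduction of a homomorphism into $\cG(\cO)$ for some such $\cO$. The following facts are standard.

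\begin{lem}\label{lem:lift} Let $p\geq5$.
\begin{enumerate}
\item If $H^2(H,L)=0$ then $H$ lifts.
\item If a Sylow $p$-subgroup of $H$ has order $p$ and its normalizer $N$ lifts, then $H$ lifts.
\item If $\rho:H\to\cG(\cO)$ is a lift and $H$ lies in no proper parabolic subgroup of $\Gad$, then $C_{\cG(K)}(\rho(H))\leq\cG(\cO)$.
\end{enumerate}
\end{lem}
\begin{proof} The obstruction to lifting from $\cO/\pi^n$ to $\cO/\pi^{n+1}$ lies in $H^2(H,L)$, and two lifts differ by a $1$-cocycle. This gives (i).

In (ii), restriction $H^i(H,L)\to H^i(N,L)$ is bijective for $i\geq1$. Suppose that we have a lift modulo $\pi^n$ agreeing on $N$ with the given lift. The obstruction vanishes on $N$, so it vanishes. Every $1$-cocycle of $N$ extends to $H$, so the new lift can again be made to agree with the given one.

In (iii), use the Cartan decomposition to write a centralizing element as $g_1\lambda(\pi)g_2$, with $g_i\in\cG(\cO)$ and $\lambda$ a cocharacter. Then $g_2\rho(H)g_2^{-1}$ lies in $\cG(\cO)\cap\lambda(\pi)^{-1}\cG(\cO)\lambda(\pi)$. This group reduces into a parabolic subgroup, which is proper unless $\lambda=0$.
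\end{proof}

\subsection{The open cases}

The next result is read off from the module structures in \cite[Section 6]{cravene7}, which come from \cite{cravenalt,cravenpsl2}. Unipotent classes are identified using \cite[Tables 7 and 8]{lawther1995}.

\begin{prop}[Craven]\label{prop:open} Suppose that $H$ is not strongly imprimitive.
\begin{enumerate}
\item If $p=7$ and $H\cong\PSL_2(7)$, then either $L$ is a projective $kH$-module, or elements of order $7$ have Jordan blocks $7^6,6,4^2$ on $V$ and lie in class $E_7(a_5)$.
\item If $p=5$ and $H\cong\Alt(6)$, then elements of order $5$ have Jordan blocks $5^{26},3$ on $L$ and lie in class $A_4+A_2$.
\item If $p=2$ and $H\cong\PSL_2(8)$, then $V$ is the sum of the Steinberg module and the projective covers of the three $4$-dimensional simple modules.
\end{enumerate}
\end{prop}

\section{The subgroups $\PGL_3(q)$ and $\PGU_3(q)$}\label{sec:a2}

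Let $p\geq7$ and let $\mb X.2$ be the maximal subgroup of $\Gad$ with $\mb X$ of type $A_2$. The formal characters of $\mb X$ on $V$ and $L$ are those of the sums of Weyl modules $W(60)\oplus W(06)$ and $W(11)\oplus W(44)$ \cite[Section 10]{ls2004}. The group $G.2$ has one class each of subgroups $\PGL_3(q).2$ and $\PGU_3(q).2$ arising from $\mb X.2$, and either both or neither lie in $G$ \cite[Section 4]{cravene7}.

\begin{prop}\label{prop:a2} These subgroups lie in $G$ if and only if $6$ is a square in $\F_q$.
\end{prop}
\begin{proof} We may take $\mb X$ to be split over $\F_q$. Let $\tau\in\PGL_3(q).2$ be the inverse transpose automorphism. It lifts to a similitude $\hat\tau$ of $(V,\omega)$ defined over $\F_q$, with multiplier $\theta$ say, and $\tau\in G$ if and only if $\theta$ is a square. Write $\sim$ for equality modulo squares in $\F_q^\times$.

Let $\mb S$ be the diagonal torus of $\mb X$. Its zero weight space on $L$ has dimension $7$, so $\mb T=C_{\Gad}(\mb S)$ is a maximal torus. No non-trivial element of the Weyl group centralizes $\mb S$, so $\mb T$ is split and $\tau$ inverts $\mb T$. Thus $\tau(e_\beta)=c_\beta e_{-\beta}$ on a Chevalley basis.

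For a weight $\lambda$ of $V$, let $B_\lambda$ be the square class of $\omega(v,\hat\tau v)$, where $v$ is an $\F_q$-rational weight vector. Replacing $v$ by $\hat\tau v$ shows that $B_{-\lambda}\sim\theta B_\lambda$. If $\lambda+\beta$ is also a weight then $e_{-\beta}e_\beta v=v$, so
\begin{equation}\label{eq:step} B_{\lambda+\beta}\sim-c_\beta B_\lambda.\end{equation}

Let $\alpha$ be a root of $\mb X$. The weights $\alpha,2\alpha,3\alpha,4\alpha$ have multiplicities $5,3,2,1$ on $L$. Hence the centralizer of $(\ker\alpha)^\circ$ is a Levi subgroup with $11$ positive roots, so of type $A_4A_1$, and its simple roots $\beta_1,\dots,\beta_5$ are the roots restricting to $\alpha$. Write the standard root vectors of $\mb X$ for $\pm\alpha$ as $E=\sum a_ie_{\beta_i}$ and $F=\sum b_ie_{-\beta_i}$. Each $\beta_i$ takes the value $2$ on $[E,F]$, and this gives $a_ib_i=4,6,6,4$ along the $A_4$ diagram $\beta_1,\dots,\beta_4$. As $\tau(E)=-F$, we have $-c_{\beta_i}\sim a_ib_i$.

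Write weights of $\mb S$ as triples with sum $0$, and let $\lambda$ be the weight of $V$ restricting to $(4,-2,-2)$. First take $\alpha=(1,-1,0)$. The ten weights with third coordinate $-2$ form a module for $A_4A_1$ with highest weight $\lambda$, on which $\alpha^\vee$ has highest weight $6$. It is therefore the exterior square of a natural module for $A_4$. So $\nu=\lambda-(\beta_1+\beta_2+\beta_3+\beta_4)$ is a weight, restricting to $(0,2,-2)$, and (\ref{eq:step}) gives $B_\lambda\sim4\cdot6\cdot6\cdot4\,B_\nu$.

Next take $\alpha=(1,0,-1)$, with corresponding roots $\beta_i'$. The ten weights with second coordinate $2$ again form an exterior square, with lowest weight $-\lambda$, and $\nu$ is four steps above $-\lambda$. Since $\lambda-\nu$ is a root, $\lambda+\nu$ is not. Up to reversing the diagram, this leaves $\lambda+\nu=\beta_1'+2\beta_2'+\beta_3'$. Hence $B_\nu\sim4\cdot6^2\cdot6\,B_{-\lambda}$, and $\theta\sim6$.
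\end{proof}

\section{Subgroups of the complex group}\label{sec:complex}

In this section $k=\C$ and $H$ is $\PSL_2(7)$ or $\Alt(6)$. We prove Theorem \ref{thm:complex}. If $L^H\neq0$ then the centralizer of $H$ contains a non-trivial torus, so assume that $L^H=0$. We place $\tilde H$ in the compact form of $\mbG$, so $V$ and $L$ carry invariant Hermitian forms, and we describe subalgebras of $L$ by their compact forms.

\subsection{The local structure}

Let $f_n$ be the dimension of the fixed space on $L$ of an element of $H$ of order $n$, averaged over all such elements. The non-identity elements of $H$ are partitioned by the maximal cyclic subgroups, so
\[ |H|\dim L^H=133+\begin{cases}21(4f_4-133)+28(3f_3-133)+8(7f_7-133),&H\cong\PSL_2(7),\\ 45(4f_4-133)+40(3f_3-133)+36(5f_5-133),&H\cong\Alt(6).\end{cases}\]
Elements of $\Gad$ of orders $3,4,5,7$ have centralizers of dimension at least $43,33,27,19$ \cite{lawther2005}. With these values the right-hand side is $0$, so they are all attained. In particular, elements of order $3$ have centralizer of type $A_2A_5$, with trace $-2$ on $L$ and trace $2$ on $V$.

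Let $D=\gen{u,j}$ be a Sylow $2$-subgroup of $H$, with $u$ of order $4$, and put $t=u^2$, $K_1=\gen{t,j}$ and $K_2=\gen{t,uj}$. The groups $P_i=N_H(K_i)\cong\Sym(4)$ generate $H$. The centralizer of $t$ is not of type $E_6T_1$, since $u$ would then fix at least $36$ dimensions. As $f_4=33$, two cases remain.
\begin{center}
\begin{tabular}{cccccc}
\hline Centralizer of $t$ & $\tr_Lt$ & $\tr_Lu$ & $\dim L^{K_i}$ & $\dim L^{P_i'}$ & $\dim L^{P_i}$
\\\hline $A_1D_6$ & $5$ & $-3$ & $37$ & $11$ & $6$
\\ $A_7$ & $-7$ & $3$ & $28$ & $8$ & $3$
\\\hline
\end{tabular}
\end{center}
In the first case $t$ lifts to an involution and $\tilde H=2\times H$. In the second $t$ lifts to an element of order $4$, and $\tilde H$ is $\SL_2(7)$ or $\SL_2(9)$.

We use the following facts in both cases. An automorphism of $\so_8$ of order $3$ with $8$-dimensional fixed algebra is a triality. Its eigenspaces have dimensions $8,10,10$, and its fixed algebra $\su_3$ acts on $\R^8$ as the adjoint module. If an involution of $\su_3$ has $3$-dimensional fixed algebra, then this is an $\so_3$ acting on $\R^8$ as $\R^3\oplus W$. Here $W$ is the $5$-dimensional simple module, the traceless symmetric $3\times3$ matrices. The resulting maps $\so_3\to\so_5$ and $\SU_2\to\operatorname{Spin}_5=\Sp(2)$ are called \emph{principal}.

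\subsection{The split case}

\begin{prop}\label{prop:split} If $\tilde H=2\times H$ then $H$ is centralized by an involution of $\Gad$.
\end{prop}
\begin{proof} We regard $H$ as a subgroup of $\mbG$, and argue in four steps.

\paragraph{The centralizer of $D$} Under the centralizer $A_1D_6$ of $t$ we have $V=(C_0\otimes\C^{12})\oplus\C^{32}$, where $C_0$ is the natural module for $A_1$. Inner involutions of $\so_{12}$ have fixed algebras of dimensions $30,34,36,46$. Since $f_4=33$, the element $u$ centralizes $A_1$ and has eigenvalues $1^6,(-1)^6$ on $\C^{12}$. So $t$ is trivial on $C_0\otimes\C^{12}$, and has trace $-8$ on $V$.

It follows that $V^{K_i}$ has dimension $8$. Thus $j$ and $uj$ have non-zero trace on $C_0\otimes\C^{12}$, so they also centralize $A_1$, and each has a $4$-dimensional fixed space on $\C^{12}$. Therefore the eigenspace decomposition for $D$ is $\C^{12}=1\oplus T_1\oplus T_2\oplus W_\C$. Here $D$ fixes the first summand, $K_i$ fixes the $3$-space $T_i$, and $u$ fixes the $5$-space $W_\C$.

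So $D$ is centralized by the image of $S_0\times S_1\times S_2\times\Sp(2)$, where $S_i\cong\SU_2$ has natural module $C_i$, and $T_i=S^2(C_i)$ for $i=1,2$. Moreover
\[ \C^{32}=Y\otimes C_1\otimes C_2\otimes\C^4,\]
with $Y$ the $2$-dimensional simple $D$-module.

\paragraph{The centralizers of $P_1$ and $P_2$} We have $L^{K_1}=\su_2\oplus\so_4\oplus\so_8$, where $\so_4$ acts on $1\oplus T_1$ and $\so_8$ on $T_2\oplus W_\C$. An element $r\in P_1$ of order $3$ permutes the three non-trivial $K_1$-eigenspaces of $V$, and $S_0$ acts non-trivially on just one of them. So $r$ permutes the three ideals $\su_2$ cyclically. By the table it acts as a triality on $\so_8$.

Hence the connected centralizer of $P_1$ is the product of a diagonal subgroup of $S_0\times S_1$ and the graph of a principal map $f:S_2\to\Sp(2)$. In the same way, that of $P_2$ is the product of a diagonal subgroup of $S_0\times S_2$ and the graph of a principal map $f':S_1\to\Sp(2)$. Use the two diagonals to identify each $S_i$ with $\SU_2$, and each $C_i$ with the space $C$ of linear forms in $X,Z$. Identify $\C^4$ with $S^3(C)$ via $f$, and write $f'=gfg^{-1}$ with $g\in\Sp(2)$.

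If $h\in\SU_2$ has order $4$ and $f(h)$ commutes with $g$, then $(h,h,h,f(h))$ centralizes $P_1$ and $P_2$. Its image in $\Gad$ is a non-trivial $2$-element. So it suffices to find such an $h$.

\paragraph{A linear condition on $g$} By characters, $V^{P_i}=0$ and $\dim V^{P_i'}=4$. The irreducible characters of $H$ with a $D$-fixed vector, but no $P_1$- or $P_2$-fixed vector, have degree $8$. These contain no linear character of $P_i$. Let $V_8$ be the sum of the $8$-dimensional constituents of $V$. Then $V^D\leq V_8$ and $V^{P_i'}\leq V_8^\perp$.

Under the diagonal of $S_0\times S_i$ we have $C_0\otimes T_i\cong C\oplus S^3(C)$. The space $V^{P_i'}$ is a $4$-dimensional submodule of this, so it is $S^3(C)$. Its complement in $V^{K_i}$ is generated as a $P_i$-module by $V^D$. So the summand $C$ lies in $V_8$.

Apply $r$ to $C_0\otimes T_2$. The image lies in $\C^{32}$, and $r$ commutes with the centralizer of $P_1$. Up to scalars there is a unique map
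\[ \varphi:C_0\otimes T_2\to C_1\otimes C_2\otimes\C^4\]
commuting with the connected centralizer. Hence $Y\otimes\varphi(C)\leq V_8$. Now $\varphi(C)$ is the unique $2$-dimensional submodule of $C\otimes C\otimes S^3(C)$ for the diagonal $\SU_2$, and it lies in $S^2(C)\otimes S^3(C)$.

Similarly $P_2$ gives a map $\varphi'$ on $C_0\otimes T_1$, and $Y\otimes\varphi'(S^3(C))\leq V_8^\perp$. This map is induced by the inclusion $T_1\to C_1\otimes S^3(C)$ followed by $g$. Identify $S^2(C)$ with $\mathfrak{sl}_2$, with basis $E=X\partial_Z$, $F=Z\partial_X$ and $E_0=X\partial_X-Z\partial_Z$. For $v\in S^3(C)$, the component of $\varphi'(v)$ in $S^2(C)\otimes S^3(C)$ is then a fixed non-zero multiple of
\[ E\otimes gFv+F\otimes gEv+\tfrac12E_0\otimes gE_0v.\]
This must be orthogonal to $\varphi(C)$. The equivariant projection $\mathfrak{sl}_2\otimes S^3(C)\to C$ is given by letting $E,F,E_0$ act as $\partial_Z^2,-\partial_X^2,2\partial_X\partial_Z$. So
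\[ \Lambda(g):=\partial_Z^2gF-\partial_X^2gE+\partial_X\partial_ZgE_0=0.\]

\paragraph{Solving the condition} The map $\Lambda$ is linear and $\SU_2$-equivariant on $\End(S^3(C))$, whose simple summands have dimensions $1,3,5,7$. We have $\Lambda(E)Z^3=-30Z$ and $\Lambda(E^2)Z^3=-72X$. So $g$ has no component in the summands of dimensions $3$ and $5$.

Thus $g=g_0+\xi$, where $g_0$ is a real scalar and $\xi\in\mathfrak{sp}(2)=\Lambda^2(W)$ is orthogonal to the principal $\so_3$. Since $g^{-1}=g_0-\xi$, the matrix $\xi^2$ is scalar. This says that $\xi\wedge\xi=0$, so $\xi=w_1\wedge w_2$ for real symmetric matrices $w_1,w_2$. Orthogonality to $\so_3$ says that $[w_1,w_2]=0$. So the $w_i$ are simultaneously diagonalizable, and are fixed by a Klein four-subgroup of $\SO_3$. Its preimage in $\SU_2$ contains the required $h$.
\end{proof}

\subsection{The non-split case: four invariants}

Now let $\tilde H$ be $\SL_2(7)$ or $\SL_2(9)$, and write $u,j$ also for preimages. Each $\tilde P_i$ is binary octahedral. Under the centralizer $\SU_8/\{\pm1\}$ of $u^2$ we have
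\[ V=\Lambda^2(\C^8)\oplus\Lambda^2(\C^8)^*,\qquad L=\mathfrak{sl}_8\oplus\Lambda^4(\C^8).\]
As $f_4=33$, the eigenspaces of $u$ on $\C^8$ have dimensions $3$ and $5$. The element $j$ inverts $u^2$ and $\dim L^{K_1}=28$, so $j$ acts on $\SU_8$ as complex conjugation for a real form $\R^8=\R^3\oplus W$ compatible with these eigenspaces. The real form for $uj$ is then $\R^3\oplus iW$, up to a scalar. We identify $\Lambda^2(\R^8)$ with $\so_8$, with inner product $-\frac12\tr(xx')$, and $\R^3$ with $\so_3$.

For some primitive eighth root of unity $\zeta$, the $\zeta$-eigenspace of $u$ on $V$ is $\Lambda^2(\C^3)\oplus\Lambda^2(W_\C)$, and the $(-\zeta)$-eigenspace is $\C^3\otimes W_\C$. Thus
\begin{equation}\label{eq:tru}\tr_Vu=-2(\zeta+\zeta^{-1}).\end{equation}
Let $\psi_i$ be the $2$-dimensional $\tilde P_i$-module on which $u$ has eigenvalues $\zeta^{\pm1}$. Let $V_i$ be the $\zeta$-eigenspace of $u$ on the $\psi_i$-isotypic component of $V$.

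\begin{lem}\label{lem:local} There are principal maps $e\mapsto J_e$ and $e\mapsto J'_e$ from $\R^3$ to $\so(W)$ such that $L^{P_1}$ and $L^{P_2}$ are spanned by the elements $(e,J_e)$ and $(e,J'_e)$ respectively, and $V_1$ and $V_2$ by the elements $(e,J_e)$ and $(-e,J'_e)$ respectively.
\end{lem}
\begin{proof} By the table, an element $r\in\tilde P_1$ of order $3$ acts on $L^{K_1}=\so_8$ as a triality, and $L^{P_1}$ is an $\so_3$ inside its fixed algebra $\su_3$. This gives $J$, and similarly $J'$.

As a module for $\tilde K_1\times\SO_8$ we have $V=\C^2\otimes\so_8$. Extend $\C^2$ to the self-dual module for $\tilde P_1'\cong\SL_2(3)$. Then $r$ acts on the second factor as a scalar multiple of the triality, and the scalar is $1$ because $V$ is self-dual. So the $2$-dimensional $\tilde P_1$-constituents of $V$ make up $\C^2\otimes\su_3$, and $V_1$ is as stated. The same holds for $P_2$ with respect to the real form $\R^3\oplus iW$. Returning to $\R^3\oplus W$ changes the sign on $\Lambda^2(W)$.
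\end{proof}

Write $\gen{v,w}=\omega(v,\bar w)$ for the Hermitian form on $V$. The antilinear map $v\mapsto j\bar v$ commutes with $\SO_8$, so it is a multiple of complex conjugation on $\Lambda^2(\C^8)$. Hence each self-dual isotypic component of $\tilde H$ meets $V_i$ in a subspace spanned by real vectors.

Let $e,e'\in\R^3$ be unit vectors and put
\[ a=(e,J_e)\in V_1,\qquad a'=(-e',J'_{e'})\in V_2.\]
Both have squared length $6$. Let $A$ and $A'$ be the Hermitian matrices representing $iJ_e$ and $iJ'_{e'}$ on the $4$-dimensional spin module, in a basis for which $A=\diag(\frac32,\frac12,-\frac12,-\frac32)$. We attach to $a,a'$ the four invariants
\[ \varepsilon=e\cdot e',\qquad m=\tr(AA')=3A'_{11}+A'_{22},\qquad y=A'_{22},\qquad\gamma=\tfrac54-(A'^2)_{22}.\]
We also put $d=|[J_e,J'_{e'}]|^2$ and $c=\gen{a,a'}/6=(m-\varepsilon)/6$.

\begin{lem}\label{lem:crit} If $\varepsilon=\gamma=1$ and $y=\frac12$, then $H$ is centralized by an element of order $3$. Conversely, if $H$ is centralized by an element $z$ of order $3$, then $z$ acts on $V_1$ and $V_2$ as a rotation about an axis $e$, and these equalities hold for $e'=e$.
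\end{lem}
\begin{proof} The conditions on $\gamma$ and $y$ say that $(A'^2)_{22}=(A'_{22})^2=\frac14$ and $A'_{22}>0$. So they say that $A$ and $A'$ have the same $\frac12$-eigenspace, and hence the same $(-\frac12)$-eigenspace. Since the other eigenvalues are $\pm\frac32$, this is equivalent to $\exp(2\pi iA/3)=\exp(2\pi iA'/3)$. If also $e=e'$, then $\exp\frac{2\pi}3(e,J_e)=\exp\frac{2\pi}3(e,J'_e)$, and this element centralizes $P_1$ and $P_2$.

Conversely, $z$ has odd order and commutes with $u$ and $j$, so it lies in $\SO_3\times\SO(W)$. It normalizes $L^{P_1}$ and $L^{P_2}$, and $J$ and $J'$ are irreducible, so $z=\exp\frac{2\pi}3(e,J_e)=\exp\frac{2\pi}3(e,J'_e)$ for some $e$. The two exponentials agree up to sign on the spin module. Both have eigenvalues $-1,-1,e^{\pm\pi i/3}$, so they are equal.
\end{proof}

We shall compare $H$ with a \emph{model}, for which the conclusion is known. For $\SL_2(7)$ this embedding is pointed out in \cite[Section 6.1]{cravene7}.

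\begin{lem}\label{lem:model} There is an embedding of $\tilde H$ in $\mbG$, with centre $Z(\mbG)$, that has no fixed vector on $L$, has the same value of $\tr_Vu$ as the given one, and is centralized by an element of order $3$.
\end{lem}
\begin{proof} Map $\SL_2(7)$, or $6\cdot\Alt(6)$, to the subgroup $(\SL_3\times\SL_6)/3$. Use an irreducible representation of degree $3$ and a faithful irreducible representation of degree $6$, with matching central characters of order $3$ in the second case. The exterior square of the latter has constituents of degrees $1,6,8$, or $6,9$, so none of degree $3$. Hence there is no fixed vector on $L$. The centre of $A_2A_5$ contains an element of order $3$. A Galois automorphism negating $\sqrt2$ changes the sign of $\tr_Vu$.
\end{proof}

The comparison uses the quartic form. Let $\mu:S^2(V)\to L$ be a non-zero equivariant map. As $S^2(V)$ has two irreducible constituents, there are a constant $\kappa$ and an invariant symmetric $4$-linear form $Q$ with
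\begin{equation}\label{eq:quartic}\begin{split}\gen{\mu(v_1,v_2),\mu(v_3,v_4)}={}&\kappa\bigl(\gen{v_1,v_3}\gen{v_2,v_4}+\gen{v_1,v_4}\gen{v_2,v_3}\bigr)\\&+Q(v_1,v_2,\bar v_3,\bar v_4).\end{split}\end{equation}
Define
\[ F_1=\frac{\gen{\mu(a,a),\mu(a',a')}}{|\mu(a,a)|^2},\qquad F_2=\frac{\gen{\mu(a,ja),\mu(a,ja')}}{|\mu(a,ja)|^2},\]
\[ F_3=\frac{|\mu(a,ja')-\mu(a',ja)|^2}{|\mu(a,ja)|^2}.\]

\begin{lem}\label{lem:F} We have
\[ F_1=\frac{4\gamma-\varepsilon m}9,\qquad F_2=c+\frac{2\varepsilon+4y}9,\qquad\text{and, if }\varepsilon=1,\quad F_3=\frac d9.\]
Suppose that $a,a'$ lie in a self-dual irreducible $\tilde H$-submodule $U$. Then (\ref{eq:quartic}) expresses the $F_i$ as affine functions of $Q|_U$, whose values at $0$ are $c^2$, $c$ and $2(1-c^2)$.
\end{lem}
\begin{proof} By $\SL_8$-equivariance, for $x,x'\in\Lambda^2(\R^8)$ the element $\mu(x,x')$ is a fixed multiple of $x\wedge x'$, and $\mu(x,jx')$ is a fixed multiple of the traceless part of the matrix product $xx'$.

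We have $a\wedge a=2e\wedge J_e+J_e\wedge J_e$, with terms of squared lengths $20$ and $16$. The equivariant quadratic map from $\so_5$ to $W$ is unique up to scalars, so
\[ \gen{J_e\wedge J_e,J'_{e'}\wedge J'_{e'}}=4\tr\bigl((A^2-\tfrac54)(A'^2-\tfrac54)\bigr)=16\gamma.\]
This gives $F_1=(16\gamma-4\varepsilon m)/36$.

Next, $\tr a^2=-12$, $\tr a^4=36$ and $\tr(aa')=-12c$. So the traceless part of $a^2$ has squared length $18$, and $18F_2=\tr(a^3a')-18c$. The eigenvalues of $J_e$ on $W$ are $0,\pm i,\pm2i$, whence
\[ \tr_W(J_e^3J'_{e'})=16(A'_{11}+y)+2(A'_{11}-y)=6m+8y.\]
Thus $\tr(a^3a')=6m+8y-2\varepsilon$, which gives $F_2$. If $\varepsilon=1$ then $18F_3=-\tr([a,a']^2)=2d$.

The binary octahedral group has no invariant quartic on $\psi_1$. So $Q$ vanishes on the span of $a$ and $ja$, and the denominators do not involve $Q$. The values at $0$ follow from (\ref{eq:quartic}), since $a$ and $a'$ are orthogonal to $ja$ and $ja'$.
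\end{proof}

If such a module $U$ occurs for both the given embedding and the model, we identify the two copies by an isomorphism preserving the Hermitian and alternating forms. The two pairs $(a,a')$ that we use will have the same non-zero value of $c$, and $\psi_i$ will occur once in $U$. The pairs then agree up to a common scalar of modulus $1$, so the affine functions in Lemma \ref{lem:F} are the same for both embeddings.

\subsection{$\SL_2(7)$}

\begin{prop}\label{prop:sl27} If $\tilde H\cong\SL_2(7)$ then $H$ is centralized by an element of order $3$.
\end{prop}
\begin{proof} The first two steps apply equally to the model.

\paragraph{A common axis} Let $\mathsf M$ be the matrix of the bilinear form $\gen{J_e,J'_{e'}}$ on $\R^3$. The only non-trivial irreducible $H$-module with a $P_i$-fixed vector has dimension $6$. It lies in the permutation module on the Fano plane, where the vectors of an incident point and line make an angle with cosine $\sqrt2/3$. By Lemma \ref{lem:local}, therefore, $(\mathsf M+I)/6=\sqrt2R/3$ for an orthogonal matrix $R$. The inner products between $V_1$ and $V_2$ are then given by
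\[ \mathsf N=(\mathsf M-I)/6=(\sqrt2R-I)/3.\]

The faithful irreducible characters of $\SL_2(7)$ containing $\psi_i$ are the one of degree $8$ and one of degree $6$, say $U$. Each contains $\psi_i$ once. Elements of order $3$ have trace $2$ on $V$, and traces $1,0,-1$ on the faithful modules of dimensions $4,6,8$. The two $4$-dimensional modules are dual, so the multiplicity of the $8$ is even. Hence the $U$-isotypic part of $V_1$ has dimension $1$ or $3$.

The matrix $\mathsf N\mathsf N^T=\bigl(3I-\sqrt2(R+R^T)\bigr)/9$ is scalar on each isotypic part of $V_1$. So if $R+R^T$ is not scalar, then the $U$-isotypic part is the axis of $R$; if it is scalar then $R=\pm I$. In either case there is a unit vector $e$ with $Re=\pm e$ such that $a=(e,J_e)$ generates a copy of $U$. For the model we may take $e$ to be the axis in Lemma \ref{lem:crit}.

Take $e'=e$. Then $m=-1\pm2\sqrt2$ and $c=(m-1)/6\neq0$. The projection of $a$ to $V_2$ is $ca'$, so $a'$ lies in the same copy of $U$. The number $|c|$ depends only on the module $U$, and it distinguishes the two values of $m$. So $m$ and $c$ are the same as for the model. Finally, $J'_e$ is orthogonal to $J_{e''}$ whenever $e''\perp e$.

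\paragraph{An identity} Let $\alpha_1,\dots,\alpha_4$ be the squared moduli of $A'_{12},A'_{23},A'_{13},A'_{14}$. As $iA'\in\mathfrak{sp}(2)$, the entries $A'_{34}$ and $A'_{24}$ have squared moduli $\alpha_1$ and $\alpha_3$. The raising operator of $J$ has entries $\sqrt3,2,\sqrt3$, and orthogonality to it gives $\alpha_2=3\alpha_1$. Now
\begin{align*} 5=\tr A'^2&=2(A'_{11})^2+2y^2+4\alpha_1+2\alpha_2+4\alpha_3+2\alpha_4,\\ d&=4\alpha_1+2\alpha_2+16\alpha_3+18\alpha_4,\\ \tfrac54-\gamma&=y^2+\alpha_1+\alpha_2+\alpha_3.\end{align*}
Hence $45-d=18(A'_{11})^2+18y^2+20(\frac54-\gamma-y^2)$. Substituting $3A'_{11}=m-y$, we obtain
\begin{equation}\label{eq:psi}\Psi:=d-20-20\gamma+2m^2-4my=0.\end{equation}

\paragraph{Comparison with the model} The character of $S^4(U)$ takes the values $126,6,0,-2,0$ on elements of $H$ of orders $1,2,3,4,7$. So the invariant quartics on $U$ form a space of dimension $(126+21\cdot6-42\cdot2)/168=1$.

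By Lemma \ref{lem:F}, $\gamma$, $y$, $d$ and $\Psi$ are affine functions on this space. At $0$ we have
\[ \gamma=\frac{(m+1)^2}{16},\qquad y=-\frac12,\qquad d=18-\frac{(m-1)^2}2,\qquad\Psi=\frac{(m+1)^2-16}4=-2.\]
So $\Psi$ has at most one zero. By (\ref{eq:psi}), $Q|_U$ is the same for the given embedding as for the model. Thus $\gamma=1$ and $y=\frac12$, and Lemma \ref{lem:crit} applies.
\end{proof}

\subsection{$\SL_2(9)$}

\begin{prop}\label{prop:sl29} If $\tilde H\cong\SL_2(9)$ then $H$ is centralized by an element of order $3$.
\end{prop}
\begin{proof} Again the first step applies equally to the model.

\paragraph{A submodule of dimension $10$} We may take $u$ to be diagonal in $\SL_2(9)$. Let $N$ be the upper unitriangular group. By characters, $\dim L^N=13$, $\dim V^N=8$, and $L^{N\gen t}=L^{N\gen u}$ has dimension $3$.

One generator of $N$ has centralizer $A_2A_5$ and fixed space $\Lambda^3(\C^6)$ on $V$. Since $\dim L^N=13$, a second generator has three eigenvalues of multiplicity $1$ on $\C^3$, and three of multiplicity $2$ on $\C^6$. So $L^N$ has three simple ideals $\su_2$, and $V^N$ is the tensor product of their natural modules. A decomposable tensor $v$ is conjugate to a weight vector, so $\mu(v,v)=0$.

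The element $t=u^2$ normalizes each of the three ideals and fixes a non-zero vector in each. These vectors span $L^{N\gen t}$, so $u$ fixes them. Hence $u$ acts on each ideal as a rotation of order $4$. Its eigenvalues on $V^N$ therefore have multiplicities $1,3,3,1$, and the simple eigenvalues have decomposable eigenvectors.

Among the faithful irreducible characters of $\SL_2(9)$, only the two of degree $10$ have $N$-fixed vectors or are non-zero on $u$. So one of them, $U$, occurs once in $V$ and the other three times. By (\ref{eq:tru}), $u$ has trace $\zeta+\zeta^{-1}$ on $U$. It follows that $\psi_i$ occurs once in $U$.

The module $U$ is induced from a faithful character $\chi$ of $\F_9^\times$. It is spanned by vectors $v_w$, for $0\neq w\in\F_9^2$, with $v_{\lambda w}=\chi(\lambda)v_w$. Put $v_\infty=v_{(1,0)}$, $v_x=v_{(x,1)}$ and $\hat v=\sum_{x\in\F_9}v_x$. The eigenvectors of $u$ on $U^N$ are $v_\infty$ and $\hat v$, so
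\begin{equation}\label{eq:sing}\mu(v_w,v_w)=0\ \text{ for all }w,\qquad\mu(\hat v,\hat v)=0.\end{equation}

Choose $a\in U\cap V_1$ and $a'\in U\cap V_2$. The orbit of $\infty$ under $P_i$ has length $6$ and spans a $\tilde P_i$-module containing $\psi_i$. The two orbits meet in $\{0,\infty\}$, and just one of $v_0,v_\infty$ has $u$-eigenvalue $\zeta$. Its projection to each $\psi_i$ has $\frac26$ of its squared length. Hence $|c|=\frac13$. For the model, $a$ and $a'$ lie on the axis of Lemma \ref{lem:crit}, and we take $\varepsilon=1$. For the given embedding we choose signs so that $c$ is the same as for the model.

\paragraph{The quartic on $U$} Let $Q'$ be the difference of the forms $Q|_U$ for the two embeddings. By (\ref{eq:quartic}) and (\ref{eq:sing}), $Q'(v,v,-,-)=0$ for $v=v_w$ and for $v=\hat v$. In particular $Q'$ is supported on quadruples of distinct points of the projective line.

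If the four points are harmonic, there is an involution in $H$ fixing two of them and swapping the others. Its preimage negates the product of the four vectors, so $Q'$ vanishes there. The remaining $4$-sets form a single $H$-orbit. Indeed, they form one $\PGL_2(9)$-orbit, and for a non-square $b$ the set $\{\infty,0,1,b\}$ is stabilized by $x\mapsto b/x$, which is not in $H$.

In characteristic $3$ the invariant
\[ \Delta=\det(w_1,w_2)\det(w_3,w_4)+\det(w_1,w_3)\det(w_2,w_4)\]
is symmetric, and it vanishes on harmonic sets. So on distinct points $Q'=\kappa'\chi(\Delta)$ for a constant $\kappa'$, where $\chi(0)=0$. For the points $x,x',0,1$ we have $\Delta=(x+1)(x'+1)-1$. Therefore
\[ 0=Q'(\hat v,\hat v,v_0,v_1)=\kappa'\sum\chi(bb'-1),\]
summed over ordered pairs of distinct $b,b'\in\F_9\setminus\{\pm1\}$.

Write $\F_9=\F_3[\iota]$ with $\iota^2=-1$. The product $bb'$ equals $0$ twelve times, $1$ six times, $-1$ four times, each of $\pm\iota$ twice, and each of $\pm1\pm\iota$ four times. Put $s=\chi(1+\iota)+\chi(1-\iota)=\pm\sqrt{-2}$. The sum is $-12+4-2s+4s=-8+2s\neq0$. Hence $\kappa'=0$ and $Q'=0$.

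\paragraph{Comparison with the model} Now $F_1$ and $F_2$ take the same values as for the model, where $\varepsilon=\gamma=1$ and $y=\frac12$. Since $m=6c+\varepsilon$, Lemma \ref{lem:F} gives
\[ y=1-\varepsilon/2,\qquad4(1-\gamma)=(1-\varepsilon)(1+\varepsilon+6c).\]
The eigenvalues of $A'$ are $\pm\frac12$ and $\pm\frac32$, so $A'\leq\frac12(A'^2+\frac34)$ as Hermitian matrices. The $(2,2)$-entry gives $y\leq1-\gamma/2$, that is, $\gamma\leq\varepsilon$. As $6c\leq2$, we get $4(1-\varepsilon)\leq(1-\varepsilon)(3+\varepsilon)$, and so $\varepsilon=1$. Then $\gamma=1$ and $y=\frac12$, and Lemma \ref{lem:crit} applies.
\end{proof}

Propositions \ref{prop:split}, \ref{prop:sl27} and \ref{prop:sl29} prove Theorem \ref{thm:complex}.

\section{Determination of the remaining almost simple subgroups}\label{sec:det}

\subsection{$\PSL_2(7)$ and $\PSL_2(9)$}

\begin{prop}\label{prop:odd} If $p\geq5$ and $H$ is $\PSL_2(7)$ or $\Alt(6)$, then $H$ is strongly imprimitive.
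\end{prop}
\begin{proof} Suppose not. By Lemma \ref{lem:si}, $H$ has trivial centralizer and lies in no proper parabolic subgroup. It suffices to show that $H$ lifts. Indeed, the algebraic closure of $K$ is isomorphic to $\C$, so after enlarging $K$ a lift is centralized by an element of $\cG(K)$ of order $2$ or $3$, by Theorem \ref{thm:complex}. This element lies in $\cG(\cO)$ by Lemma \ref{lem:lift}(iii). As $p\geq5$ its reduction is non-trivial, a contradiction.

If $L$ is projective, in particular if $p\nmid|H|$, then Lemma \ref{lem:lift}(i) applies. Otherwise we use Proposition \ref{prop:open} and Lemma \ref{lem:lift}(ii). The Sylow normalizer is $\gen x\rtimes\gen s$, where $x$ has order $p$, and $s$ has order $3$ if $p=7$ and order $2$ if $p=5$. The element $x$ is regular in a subgroup $\mb M$ of $\Gad$. For $p=7$ this is the subsystem subgroup $A_2A_5$, and for $p=5$ it is the Levi subgroup $A_2A_4T_1$.

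The simple $k\SL_2(p)$-modules of dimensions $3$ and $6$ (for $p=7$), or $3$ and $5$ (for $p=5$), lift to characteristic $0$. So we may assume that $x$ lies in a subgroup $\PSL_2(p)$ of $\mb M$ that lifts to $\mb M(\cO)$. In it choose $s_0$ of the same order as $s$, and acting on $\gen x$ as $s$ does. Let $C=C_{\Gad}(x)$, whose structure is given in \cite[Table 22.1.2]{lsbook}. We claim that $s$ is $C$-conjugate to $s_0z$, for some $z\in Z(\mb M)$ of order dividing that of $s$. The claim completes the proof, since $z$ lifts to a central element of $\mb M(\cO)$.

If $p=7$ then $C^\circ$ is unipotent and $C/C^\circ\cong\Sym(3)$. The group $Z(\mb M)\times\gen{s_0}$ of order $9$ maps onto the normal Sylow $3$-subgroup of $C\gen{s_0}/C^\circ$. So $s$ is $C^\circ$-conjugate into it.

If $p=5$ then $C$ is connected, with reductive quotient of type $A_1$ and maximal torus $Z(\mb M)$. The semisimple element $s$ normalizes a Borel subgroup of $C$ and a maximal torus of that Borel subgroup \cite[Theorem 7.5]{steinberg}, and so centralizes the torus. After conjugating, $s$ lies in $C_{\Gad}(Z(\mb M))=\mb M$. Now $C_{\mb M}(x)$ is the product of $Z(\mb M)$ and a unipotent group, so $s$ is conjugate into $s_0Z(\mb M)$.
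\end{proof}

\subsection{$\PSL_2(8)$}

Let $p=2$. Take the Chevalley basis $e_\lambda$ of $V$, so that $\omega(e_\lambda,e_{-\lambda})=1$, and let $\mathfrak t\leq L$ be the Cartan subalgebra. Over $\Z$ the form $\omega(xv,v)$, for $x\in L$, takes even values. Halving and reducing it gives an equivariant quadratic map $\mu:V\to L^*$, with polar form $\mu(v,w)(x)=\omega(xv,w)$. We identify $L^*$ with $\Lie(\Gad)$.

Call $v$ \emph{singular} if $\mu(v)=0$. By checking representatives of the four orbits on lines \cite[Lemma 4.3]{liebecksaxl}, one sees that the non-zero singular vectors are the conjugates of weight vectors. We use two standard facts about the resulting geometry (see \cite{cooperstein}).
\begin{itemize}
\item[(S1)] Any two singular lines are simultaneously conjugate to weight spaces. So if $v,w$ are singular and $\omega(v,w)=0$, then $\mu(v,w)$ is zero or a root element.
\item[(S2)] The stabilizer of a $4$-space $Z$ of singular vectors is an $A_3A_2A_1$-parabolic subgroup. If $Z^\sharp=\{v\mid\mu(Z,v)=0\}$, then this group acts on $Z^\sharp/Z$ as on $k^3\otimes k^2$. A vector of $Z^\sharp$ is singular if its image has rank at most $1$.
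\end{itemize}

For an involution $t\in\mbG$ the map $v\mapsto\omega(v,tv)$ is additive; this is the invariant used in \cite{aschbacherseitz} for symplectic groups. So there is a unique $\ell_t\in V$ with
\[ \omega(v,tv)=\omega(\ell_t,v)^2\qquad(v\in V),\]
and $g\ell_t=\ell_{gtg^{-1}}$. If $t$ acts freely on $V$, then $V^t=(1+t)V$ has a non-degenerate symmetric form $b((1+t)v,w)=\omega(v,w)$.

\begin{lem}\label{lem:inv} Let $t$ lie in class $4A_1$, and put $\ell=\ell_t$ and $\Sigma=(1+t)(L\ell)$.
\begin{enumerate}
\item $\Sigma$ is a $7$-space of singular vectors containing $\ell$, and $\Sigma\leq\Sigma^\perp$ with respect to $b$.
\item There are a $C_\mbG(t)$-equivariant symmetric bilinear product $\Sigma\times\Sigma\to\Sigma^\perp/\Sigma$, and a non-degenerate alternating form on $\Sigma/k\ell$ invariant under the unipotent elements of $C_\mbG(t)$, such that
\[ b(s_1s_2,s_3s_4)=(s_1,s_2)(s_3,s_4)+(s_1,s_3)(s_2,s_4)+(s_1,s_4)(s_2,s_3).\]
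\end{enumerate}
\end{lem}
\begin{proof} The lift $e_\lambda\mapsto e_{-\lambda}$ of the longest element of the Weyl group has $63$ Jordan blocks of size $2$ on $L$. So we may take it to be $t$. Then $V^t$ is the space of functions on the set $\Omega$ of $28$ pairs $\pm\lambda$, the form $b$ is the dot product, and $\ell$ is the constant function $1$.

The algebra $L^t$ is spanned by $\mathfrak t$ and the elements $e_\alpha+e_{-\alpha}$, and $(e_\alpha+e_{-\alpha})\ell=h_\alpha\ell$. So $\Sigma=L^t\ell=\mathfrak t\ell$ consists of the functions $\lambda\mapsto\lambda(x)$ with $x\in\mathfrak t$. It contains $\ell$, since the centre of $L$ acts by scalars.

Modulo twice the weight lattice, $\Omega$ is the zero set of a quadratic polynomial with non-degenerate polar form on an affine space $\F_2^6$, and $\Sigma$ is the space of affine functions. Summing a polynomial over $\F_2^6$ extracts its coefficient of degree $6$. Hence the sum over $\Omega$ of a product of at most three elements of $\Sigma$ is zero. The sum of a product of four is the Pfaffian expression in (ii), for a non-degenerate alternating form on $\Sigma/k\ell$.

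For $x,x'\in L^t$ define $(x\ell)(x'\ell)=xx'\ell+\Sigma$. As $[x,x']\ell\in\Sigma$, this is symmetric and well defined. It is equivariant, and it is the pointwise product modulo $\Sigma$. The Pfaffian $4$-form is therefore $C_\mbG(t)$-invariant. Together with a volume form it determines the alternating form, and (ii) follows.

It remains to show that $s=x\ell$ is singular for $x\in\mathfrak t$. On $\mathfrak t$, the functional $\mu(s)$ is a sum over $\Omega$ of three factors, so it vanishes. For a root $\alpha$, the weights of $V$ contain six pairs $\alpha/2\pm\epsilon_i$ with sum $\alpha$. We may choose signs so that $\beta=\frac12(\alpha+\sum\epsilon_i)$ is a root. Put $\lambda_i=\alpha/2+\epsilon_i$ and $\sigma=\sum\lambda_i(x)$. Then
\[ \mu(s)(e_{-\alpha})=\sum\lambda_i(x)\bigl(\alpha(x)+\lambda_i(x)\bigr)=\sigma\bigl(\alpha(x)+\sigma\bigr).\]
This is zero because $\sum\lambda_i=2\alpha+2\beta$.
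\end{proof}

\begin{prop}\label{prop:even} If $p=2$ and $H\cong\PSL_2(8)$, then $H$ is strongly imprimitive.
\end{prop}
\begin{proof} Suppose not, so that $V$ is as in Proposition \ref{prop:open}(iii). Involutions act freely on $V$, so they lie in class $(3A_1)''$ or $4A_1$ \cite{lawther1995}. The group $H$ is generated by elements of orders $2,3,7$ with product $1$. In the first case their commutator spaces on $L^\circ$ have total dimension at most $53+90+114<2\cdot132$. Then $H$ fixes a non-zero vector by Scott's inequality \cite{scott}, contrary to Lemma \ref{lem:si}. So involutions lie in class $4A_1$.

\paragraph{Fixed vectors of a Sylow $2$-subgroup} Let $U=\{u_a\mid a\in\F_8\}$ be the upper unitriangular subgroup of $H=\SL_2(8)$. Let $h=\diag(\theta,\theta^{-1})$ have order $7$, and say that a vector has \emph{weight} $i\in\Z/7$ if $h$ multiplies it by $\theta^i$. Put
\[ R=\{0,1,2,4\},\qquad R'=\{3,5,6\}.\]

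We have $V=\mathrm{St}\oplus P_1\oplus P_2\oplus P_4$, where $P_i=L(i)\otimes\mathrm{St}$ is the projective cover of $L(7-i)$ and $\mathrm{St}=L(7)$. There are no non-zero homomorphisms between distinct summands, so the sum is orthogonal. The space $F=V^U$ has a basis $v_i$ ($i\in\Z/7$), with $v_i$ of weight $i$. Here $v_0\in\mathrm{St}$. For $i=1,2,4$, the vector $v_i\in P_i$ is the tensor product of highest weight vectors, and $v_{-i}$ is the highest weight vector of the socle of $P_i$.

Let $t=u_1$, and write $\ell=\ell_t=\sum c_iv_i$. We claim that $c_i\neq0$ for $i\in R$. As $\End_H(P_i)$ has dimension $2$, the restriction of $\omega$ to $P_i$ is a non-zero multiple of the tensor product form, plus a form pulled back from the head. For the tensor product form, $v\mapsto\omega(v,tv)$ is a non-zero multiple of the square of the lowest weight coordinate, so it contributes a non-zero multiple of $v_i$ to $\ell$. The other form contributes a multiple of $v_{-i}$. The same argument applies to $\mathrm{St}$, and the claim holds. Conjugating by $h$ gives
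\begin{equation}\label{eq:ell}\ell_{u_a}=\sum_ic_ia^{4i}v_i\qquad(a\neq0).\end{equation}

Fix $t',t''$ with $U=\gen{t,t',t''}$. Put $\bar N=(1+t')(1+t'')$ and $N=\bar N(1+t)$. Since $\dim\Sigma=7<8$, the space $\bar N\Sigma$ is spanned by a single vector $n\in\Sigma\cap F$, possibly zero. So $N(x\ell)=e(x)n$ for some $e\in L^*$, and $e\neq0$ if $n\neq0$. For $x\in L$ and $v\in V$ we have
\[ \mu(\ell,Nv)(x)=\omega(N(x\ell),v)=e(x)\omega(n,v).\]
Hence $\mu(\ell,v_j)=\alpha_je$, where $\alpha_j\neq0$ exactly when $n$ has a non-zero component of weight $-j$. Writing $e=\sum e_m$ in weight components, we obtain
\begin{equation}\label{eq:alpha} c_i\,\mu(v_i,v_j)=\alpha_je_{i+j}\qquad\text{for all }i,j.\end{equation}

We shall show that one of $v_3,v_5,v_6$ is singular. In the next three steps, suppose that none is.

\paragraph{The support of $\ell$} Let $I=\{i\mid c_i\neq0\}$, and suppose that $\mu(v_i,v_j)\neq0$ for some $i,j\in I$. Then $i\neq j$, and $\alpha_i$, $\alpha_j$ and $e_{i+j}$ are non-zero.

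The form $\mu(-,-)$ is alternating. So whenever $e_m\neq0$, (\ref{eq:alpha}) shows that the function $r\mapsto c_r\alpha_r$ is invariant under $r\mapsto m-r$ and vanishes at $m/2$. Two distinct values of $m$ would make this function constant, hence zero. Therefore $e=e_m$ with $m=i+j$, and $\mu(v_r,v_{r'})=0$ whenever $r\in I$ and $r+r'\neq m$.

Let $r\in R'$ with $2r\neq m$. Any two distinct residues with sum $2r$ include a member of $R$. So the weight $2r$ component of $\mu(\sum a_{r'}v_{r'})$ is $a_r^2\mu(v_r)$, and singular vectors of $F$ have $a_r=0$. Both $\ell$ and $n$ are singular by Lemma \ref{lem:inv}, so $c_r=\alpha_{-r}=0$.

Neither $i$ nor $j$ equals $m/2$, so both lie in $R$. Each non-zero $r\in\{i,j\}$ has $-r\in R'$ and $\alpha_r\neq0$, so it satisfies $-2r=m$. As $i\neq j$, we may assume that $i=0$. Then $-2j=m=j$, which is absurd.

Thus $\mu(v_i,v_j)=0$ for all $i,j\in I$. The weight components of $\mu(\ell)=0$ now show that each $v_i$ with $i\in I$ is singular. So $I=R$, and $Z=\gen{v_i\mid i\in R}$ consists of singular vectors.

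\paragraph{The vector $n$ is zero} Suppose not. As $\mu(\ell,v_0)=0$ we have $\alpha_0=0$, so $n\notin k\ell$. Hence $\bar N$ has rank $1$ on $\Sigma/k\ell$. The symmetric form $(s,\bar Ns')$ then has rank $1$, so $(s,\bar Ns)\neq0$ for some $s\in\Sigma$.

Let $w\in\Sigma^\perp$ represent the product of $s$ and $t's$. Then $t'w\equiv w$ modulo $\Sigma$, and Lemma \ref{lem:inv}(ii) gives
\[ b(w,t'w)=0,\qquad b(w,t''w)=(s,t's)^2+(s,t''s)^2+(s,t't''s)^2=(s,\bar Ns)^2\neq0.\]
On the other hand, writing $w=(1+t)v$, we have $b(w,t'w)=\omega(\ell_{t'}+\ell_{tt'},v)^2$, and similarly for $t''$. Since $I=R$, (\ref{eq:ell}) shows that $\ell_{u_a}$ is a constant plus an additive function of $a$. So $\ell_{t'}+\ell_{tt'}=\ell_{t''}+\ell_{tt''}$, a contradiction.

\paragraph{A singular vector} Now (\ref{eq:alpha}) gives $F\leq Z^\sharp$. By (S2), $F/Z$ is an $h$-stable subspace of $k^3\otimes k^2$, with weights $3,5,6$. Let $d_1,d_2$ be an $h$-eigenbasis of $k^2$. If $F/Z$ meets $k^3\otimes d_1$ non-trivially, then it contains a weight vector of rank $1$.

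Otherwise $F/Z=\{\varphi(x)\otimes d_1+x\otimes d_2\mid x\in k^3\}$. Here $h$ has three distinct eigenvalues on $k^3$, and $\varphi$ shifts weights by a constant. If the shift is zero then $\varphi$ is diagonal, and if it is not then $\varphi$ kills an eigenvector. Again there is a weight vector of rank $1$. So one of $v_3,v_5,v_6$ is singular after all.

\paragraph{A parabolic overgroup} This singular vector is the highest weight vector of a $4$-dimensional simple submodule $W$, a Frobenius twist of $L(3)$. The form $\omega$ vanishes on $W$, as $W$ is not a summand of $V$. The nine $H$-conjugates of the highest weight line lie on a twisted cubic in $\mathbb P(W)$. A quadric through nine points of this curve contains it, so the whole curve is singular.

If $\mu(W)=0$ then $H$ lies in a proper parabolic subgroup by (S2). Otherwise let $\mathfrak r\neq0$ be the span of $\mu(W)$. The map $\mu|_W$ is the dominant map $W\to k^3$ given by the three quadrics through the curve, followed by a linear map onto $\mathfrak r$. The secant lines of the curve cover a dense subset of $\mathbb P(W)$, and on them $\mu$ takes values that are root elements or zero, by (S1). So every non-zero element of $\mathfrak r$ is a root element.

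In particular $x^{[2]}=0$ for all $x\in\mathfrak r$, and so $\mathfrak r$ is abelian. Any two root elements are simultaneously conjugate to root vectors, and these commute only if the root subgroups do. Thus the root subgroups belonging to $\mathfrak r$ generate a non-trivial abelian unipotent group normalized by $H$. By the Borel--Tits theorem, $H$ lies in a proper parabolic subgroup. In both cases we contradict Lemma \ref{lem:si}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $M$ be as in Theorem \ref{thm:main}. By \cite[Theorem 1.1]{cravene7}, either $M$ is given by Table 1.1 or Table 4.1 of that paper, or $M=N_{\bar G}(H)$, where $H$ is $\PSL_2(7)$ or $\PSL_2(9)$ with $p\geq5$, or $\PSL_2(8)$ with $p=2$. In the latter case $H$ is strongly imprimitive by Propositions \ref{prop:odd} and \ref{prop:even}, so $M$ is again given by \cite[Table 4.1]{cravene7}.

It remains to verify Table \ref{t:a2}. Let $q$ be an odd power of $p\geq7$. Then $6$ is a square in $\F_q$ if and only if $p\equiv\pm1,\pm5\bmod24$. In that case $\PGL_3(q).2$ and $\PGU_3(q).2$ lie in $G$ by Proposition \ref{prop:a2}, so each $G.2$-class splits into two $G$-classes, swapped by $\delta$. The stabilizer of each has index $2$ in $\gen{\delta,\phi}$, and so equals $\gen\phi$ because $\phi$ has odd order. Otherwise the two groups meet $G$ in $\PGL_3(q)$ and $\PGU_3(q)$, and each gives a single $G$-class, stable under all automorphisms. This proves Theorem \ref{thm:main}.\qed

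\end{document}
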